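\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Products of Lindel\"of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krueger showed by forcing that an infinitely splitting Suslin tree can have a non-Lindel\"of square in the fine wedge topology. We prove in \textsf{ZFC} that such a tree exists whenever there is a Suslin tree, and that under $\Diamond$ the first non-Lindel\"of power can have any exponent $2\le\kappa\le\omega$. On the other hand, it is consistent with \textsf{CH} that Lindel\"of trees exist and that all of their finite products are Lindel\"of. For this we introduce a forcing whose promises are selected by a compactness argument. The same forcing shows, without large cardinals, that the coloring axiom for trees is consistent with \textsf{CH}.
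\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the behavior of the Lindel\"of property of $\omega_1$-trees under products. Marun \cite{marun} proved that an $\omega_1$-tree is Lindel\"of in the fine wedge topology iff none of its uncountable downwards closed subtrees is finitely splitting. Such a tree is called a \emph{Lindel\"of tree}. Infinitely splitting Suslin trees are Lindel\"of, while under $\textsf{MA}_{\omega_1}$ there are no Lindel\"of trees. Marun asked whether the square of a Lindel\"of tree must be Lindel\"of. Krueger \cite[Theorem 9.1]{K} gave a consistent counterexample. Starting from a Suslin tree $S$ with the unique branch property, he forced a finitely splitting subtree into $S\otimes S$ while keeping $S$ Suslin, and deduced that the space $S\times S$ is not Lindel\"of. We know of no later work on the question.

We show that no forcing is needed for the topological conclusion, extend it to all exponents, and prove that a counterexample need not exist even when there are Lindel\"of trees.
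\begin{enumerate}
\item There is a normal infinitely splitting Suslin tree with non-Lindel\"of square if and only if there is a Suslin tree (Corollary \ref{square}).
\item Under $\Diamond$, for every $2\le\kappa\le\omega$ there is a normal infinitely splitting Suslin tree $A$ such that $A^m$ is Lindel\"of for all $m<\kappa$ and $A^\kappa$ is not (Corollary \ref{diamond}).
\item It is consistent with \textsf{CH} that there is a Lindel\"of tree and every finite product of Lindel\"of trees is Lindel\"of (Theorem \ref{productive}).
\end{enumerate}
So the hypothesis in (1) is optimal, and Marun's question is independent of \textsf{ZFC} together with \textsf{CH} and the existence of a Lindel\"of tree. All consistency results are relative to \textsf{ZFC} alone.

The first two results come from recoding the successor steps of a Suslin tree. For the third, given Lindel\"of trees with a non-Lindel\"of product, we must destroy one of them while preserving a fixed Lindel\"of tree. We use the promises of Shelah \cite[Chapter V, Section 6]{Sh}, and our density arguments are modeled on \cite[Proposition 6.4 and Lemma 7.4]{K}. The new ingredient is the choice of the promises. They are read off from a maximal consistent family of constraints on colorings of the levels of a tree.

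This method has a second application. The \emph{coloring axiom for trees} (\textsf{CAT}) of Abraham and Shelah \cite{AS} says that for every rooted Hausdorff Aronszajn tree $R$ and every $K\subseteq R$, there is an uncountable antichain whose pairwise meets all lie in $K$ or all lie outside $K$. Moore \cite{Mo} derived it from \textsf{PFA}, and the large cardinal assumption was reduced in \cite{KLMV}. Krueger and Martinez Mendoza \cite{KM} raised the possibility that \textsf{CAT} is consistent with \textsf{CH}, and proved this for colorings of coherent trees which depend only on the level. Theorem \ref{cat} gives the full axiom with \textsf{CH}. It also strengthens the result of \cite[Theorem 11.2]{K} that \textsf{CH} is consistent with there being no Lindel\"of trees.

\bigskip

\emph{Background.} Our notation mostly follows \cite{K}, but a \emph{subtree} is always downwards closed. A subtree is \emph{pruned} if it is non-empty and each of its elements has uncountably many extensions in it. It is \emph{finitely splitting} if each element has finitely many, possibly no, immediate successors in it. We write $T_\alpha$ for level $\alpha$, $\Imm(x)$ for the set of immediate successors of $x$, and $x\up$ for the \emph{cone} $\{y:x\le y\}$. The sets $x\up\setminus\bigcup_{y\in F}y\up$, for finite $F\subseteq\Imm(x)$, form a local base at $x$ in the fine wedge topology.

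The symbols $\times$ and $T^m$ denote topological products. The symbols $\otimes$ and $T^{\otimes m}$ denote trees of tuples whose entries lie on a common level. Tuples are \emph{disjoint} if they share no entry. For a subtree $U$ and $\vec u\in U$, let $U[\vec u]$ consist of the members of $U$ comparable with $\vec u$. A Suslin tree is \emph{$m$-free} if $x_0\up\otimes\cdots\otimes x_{m-1}\up$ is Suslin for all distinct $x_0,\dots,x_{m-1}$ on one level. A subtree of ${}^{<\omega_1}\omega$ is \emph{coherent} if any two elements on one level differ in finitely many places. A \emph{total master condition} for a model $N$ is one which, for each dense open $D\in N$, extends a member of $D\cap N$.

We use the following standard facts; see \cite[Lemma 1.1 and Proposition 4.3]{K}.

\begin{lemma}\label{facts}\
\begin{enumerate}
\item[(a)] An uncountable subtree of an $\omega_1$-tree contains a pruned subtree.
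\item[(b)] A normal Suslin tree has a restriction to a club which is normal and infinitely splitting.
\item[(c)] An uncountable subtree of a normal Suslin tree contains a cone.
\item[(d)] (Jensen) If $R$ is Aronszajn, $U\subseteq R^{\otimes m}$ is pruned, and $\vec u\in U$, then every sufficiently high level of $U$ contains infinitely many pairwise disjoint tuples above $\vec u$.
\end{enumerate}
\end{lemma}

Part (d) is usually stated for injective tuples. The general case follows by extending $\vec u$ in $U$ to a tuple with as many distinct entries as possible and deleting repetitions.

\section{Fans and Lindel\"of Products}

\begin{definition}
A sequence $\langle a_k:k<\omega\rangle$ in a tree is a \emph{fan with center $x$} if there are distinct $y_k\in\Imm(x)$ with $y_k\le a_k$. A sequence of tuples is a \emph{full fan} if each of its coordinates is a fan. The centers may lie on different levels.
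\end{definition}

A subtree is finitely splitting iff it contains no fan, so the case $n=1$ of part (b) below is Marun's characterization. In particular, Lindel\"of trees are Aronszajn.

\begin{lemma}\label{fans}
Let $A_i$, for $i<\kappa\le\omega$, be $\omega_1$-trees.
\begin{enumerate}
\item[(a)] Suppose that $\prod_iA_i$ is Lindel\"of, and for each $\alpha<\omega_1$ let $\vec a_\alpha$ be a point whose entries have height at least $\alpha$. Then there is a point $\vec x$ such that for each finite $m\le\kappa$, there are ordinals $\alpha_k$ for which $\langle a_{\alpha_k}(i):k<\omega\rangle$ is a fan with center $x_i$ for all $i<m$.
\item[(b)] If $\kappa=n$ is finite, then $A_0\times\cdots\times A_{n-1}$ is Lindel\"of iff every uncountable subtree of $A_0\otimes\cdots\otimes A_{n-1}$ contains a full fan.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Lindel\"of property the sequence has a complete accumulation point $\vec x$, that is, a point each neighborhood of which contains $\vec a_\alpha$ for uncountably many $\alpha$. Choose the $\alpha_k$ recursively so that for $i<m$, $a_{\alpha_k}(i)$ lies strictly above $x_i$ and avoids the cones of the immediate successors of $x_i$ used so far.

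(b) The forward direction follows from (a). For the converse, since the space has size $\omega_1$, it suffices to find a complete accumulation point of a given sequence $\langle\vec a_\xi:\xi<\omega_1\rangle$. Passing to a subsequence, assume that each coordinate is constant or injective. We may replace the constant coordinates by injective ones, since restoring the constants in a complete accumulation point of the new sequence gives one of the old sequence. Let $U$ consist of the tuples in $A_0\otimes\cdots\otimes A_{n-1}$ lying coordinatewise below uncountably many $\vec a_\xi$. Levels are countable, so $U$ is a subtree meeting every level. Take a full fan $\langle\vec u_k:k<\omega\rangle$ in $U$ with centers $\vec x$. Any basic neighborhood of $\vec x$ contains all points above $\vec u_k$ for all but finitely many $k$. So $\vec x$ is as required.
\end{proof}

\begin{lemma}\label{coherent}
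If $T$ is a coherent Lindel\"of tree, then every uncountable subtree $W$ of $T^{\otimes m}$ contains a full fan.
\end{lemma}

\begin{proof}
Choose $\vec w_\alpha\in W_\alpha$ for each limit $\alpha$. By pressing down, there are $\gamma$ and an uncountable set $E$ such that for $\alpha\in E$, the tuple $\vec w_\alpha\res\gamma$ is constant and the entries of $\vec w_\alpha$ agree on $[\gamma,\alpha)$. As $T$ is Lindel\"of, there are $\alpha_k\in E$ such that $\langle w_{\alpha_k}(0):k<\omega\rangle$ is a fan. Its center has height at least $\gamma$, so the other coordinates are fans too.
\end{proof}

\section{Suslin Trees With Non-Lindel\"of Powers}

\begin{thm}\label{powers}
Let $2\le\kappa\le\omega$, and suppose that some normal Suslin tree is $m$-free for all $1\le m<\kappa$. Then there is a normal infinitely splitting Suslin tree $A$ such that $A^m$ is Lindel\"of for all $m<\kappa$ and $A^\kappa$ is not Lindel\"of.
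\end{thm}

We will replace each successor step of the given tree by $\omega$ steps, in $\kappa$ different ways. The next lemma supplies the codes. Fans in it refer to the tree ${}^{\le\omega}\omega$.

\begin{lemma}\label{codes}
There are injections $f_i:\omega\to{}^\omega\omega$ with dense range, for $i<\kappa$, such that:
\begin{enumerate}
\item[(a)] for each $j<\kappa$ there is a sequence $\langle\ell_k\rangle$ such that $\langle f_i(\ell_k)\rangle$ is a fan for all $i\ne j$;
\item[(b)] if $u\in{}^{<\omega}\omega$ and $\langle f_0(\ell_k)\rangle$ is a fan with center $u$, then $\langle f_j(\ell_k)\rangle$ is not a fan for some $j<\min(\kappa,|u|+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\omega$ into infinite sets $L_j$, for $j<\kappa$. Fix injections $b:\omega\to{}^\omega2$ and $g:\omega\to{}^\omega\omega\setminus{}^\omega2$ such that each $g[L_j]$ is a dense subset of
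\[
\{y\in{}^\omega\omega:y(n)=0\text{ for all }n<j-1\}.
\]
Let $f_i(\ell)=b(\ell)$ if $\ell\in L_i$, and $f_i(\ell)=g(\ell)$ otherwise. Then $f_i$ is injective. Its range includes $g[L_0]$ or $g[L_1]$, so it is dense.

For (a), choose $\ell_k\in L_j$ such that $g(\ell_k)$ begins with $j$ zeros followed by $k$. For (b), note that $f_0(\ell_k)(|u|)\ge2$ for all but finitely many $k$. For such $k$ we have $f_0(\ell_k)=g(\ell_k)$, and so $\ell_k\in L_j$ for some $j\le|u|+1$. One such $j$ occurs infinitely often. Then infinitely many $f_j(\ell_k)$ are binary sequences, which is impossible in a fan.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
By Lemma \ref{facts}(b), we may take the given tree to be a subtree $S$ of ${}^{<\omega_1}\omega$ with $s\cat\ell\in S$ for all $s\in S$ and $\ell<\omega$. For $s\in S_\alpha$ and $i<\kappa$, define a sequence $c_i(s)$ of length $\omega\cdot\alpha$ by
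\[
c_i(s)(\omega\cdot\xi+n)=f_i(s(\xi))(n).
\]
Since $f_i$ is injective, $c_i$ is an order embedding. Let $A_i$ be the downward closure of $c_i[S]$. Since $f_i$ has dense range,
\[
A_i=\{c_i(s)\cat u:s\in S,\ u\in{}^{<\omega}\omega\}.
\]
So $A_i$ is a normal infinitely splitting $\omega_1$-tree. It is Suslin, because every node has an extension in the Suslin tree $c_i[S]$.

Form $A$ by placing infinitely many copies of each $A_i$, countably many in all, directly above a new root. Then $A$ is a normal infinitely splitting Suslin tree in which these copies are clopen. Hence $A^\kappa$ contains a closed copy of $\prod_{i<\kappa}A_i$, and $A^m$ is a countable union of copies of products of at most $m$ of the $A_i$, with repetitions allowed. The following two claims therefore finish the proof.

\underline{Claim 1:} $\prod_{i<\kappa}A_i$ is not Lindel\"of.

Suppose it is. Choose $s_\alpha\in S_\alpha$ for each $\alpha$, and apply Lemma \ref{fans}(a) to the points $(c_i(s_\alpha))_{i<\kappa}$ to get $\vec x$. Write $x_i=c_i(t_i)\cat u_i$ with $u_i$ finite, and let $m=\min(\kappa,|u_0|+2)$. There are $r_k\in S$ such that $\langle c_i(r_k)\rangle$ is a fan with center $x_i$ for all $i<m$. For each such $i$, every $r_k$ properly extends $t_i$, and $\langle f_i(r_k(|t_i|))\rangle$ is a fan with center $u_i$. In particular $t_i$ is the meet of $r_0$ and $r_1$, so it does not depend on $i<m$. Now $\ell_k=r_k(|t_0|)$ contradicts Lemma \ref{codes}(b).

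\underline{Claim 2:} If $1\le m<\kappa$, then $A_{i_0}\times\cdots\times A_{i_{m-1}}$ is Lindel\"of.

Let $U$ be an uncountable subtree of $A_{i_0}\otimes\cdots\otimes A_{i_{m-1}}$. The set of $\vec s\in S^{\otimes m}$ with $(c_{i_r}(s_r))_{r<m}\in U$ is an uncountable subtree. Let $W$ be a pruned subtree of it, and choose $\vec w\in W$ with the largest possible number of distinct entries. After repetitions are deleted, the part of $W$ above $\vec w$ is an uncountable subtree of a tree product of at most $m$ distinct cones, which is Suslin. By Lemma \ref{facts}(c), there is $\vec t\in W$ with $(t_r\cat\ell)_{r<m}\in W$ for all $\ell<\omega$. Pick $j<\kappa$ different from every $i_r$, and take $\langle\ell_k\rangle$ as in Lemma \ref{codes}(a). The tuples $(c_{i_r}(t_r\cat\ell_k))_{r<m}$ form a full fan in $U$. Now apply Lemma \ref{fans}(b).
\end{proof}

Every Suslin tree is $1$-free, and if there is a Suslin tree then there is a normal one. So the case $\kappa=2$ needs no further hypothesis.

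\begin{corollary}\label{square}
There is a normal infinitely splitting Suslin tree whose square is not Lindel\"of if and only if there is a Suslin tree.
\end{corollary}

Under $\Diamond$ there is a normal Suslin tree which is $m$-free for every $m$ (\cite[Chapter V]{DJ}).

\begin{corollary}\label{diamond}
If $\Diamond$ holds, then so does the conclusion of Theorem \ref{powers} for every $2\le\kappa\le\omega$.
\end{corollary}

\section{Constraints and Promises}

For Sections 4--6 fix an Aronszajn tree $R$, which need not be normal. Renaming its nodes, we assume that $R_\alpha\subseteq\{\alpha\}\times\omega$. A \emph{coloring} is a function into $2$, and the \emph{color} of a tuple is the tuple of the colors of its entries.

\begin{definition}[Constraints]
A \emph{constraint} is a pair $(U,e)$, where $U$ is a subtree of $R^{\otimes m}$ and $e\in2^m$ for some $m\ge1$. A coloring of a subset $F$ of a level of $R$ \emph{obeys} $(U,e)$ if no tuple in $U\cap F^m$ has color $e$. A family of constraints is \emph{consistent} if for each finite subfamily, some coloring of some entire level obeys all of its members.
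\end{definition}

By Zorn's lemma, every consistent family extends to a maximal one. We obtain consistent families as follows. Suppose that two classes of $\omega$-sequences of nodes are given, possibly overlapping, called the sequences of \emph{type $0$} and of \emph{type $1$}. A subtree $U\subseteq R^{\otimes m}$ \emph{realizes} $e\in2^m$ if some level of $U$ contains a sequence of pairwise disjoint tuples whose $j$th coordinate has type $e(j)$ for each $j<m$.

\begin{lemma}\label{consistent}
Let $T$ be a subtree of $R$, possibly empty. Assume that for every $m$, each uncountable subtree $W\subseteq R^{\otimes m}$ realizes some $e$ such that $e(j)=1$ whenever the $j$th projection of $W$ is contained in $T$. Then there is a maximal consistent family $\I$ such that $(T,0)\in\I$, and $U$ realizes $e$ for every constraint $(U,e)\notin\I$.
\end{lemma}

\begin{proof}
We show that $(T,0)$, together with all $(U,d)$ such that $U$ does not realize $d$, forms a consistent family. Suppose that a finite subfamily $\Delta$ is obeyed on no level. By compactness, for each $\alpha$ there is an injective tuple $\vec w_\alpha$ from $R_\alpha$ such that no coloring of its entries obeys $\Delta$. Pass to an uncountable set of $\alpha$ on which the length $m$ of $\vec w_\alpha$ is constant, and on which, for each $(U,d)\in\Delta$, so is the set of index tuples $\vec\jmath$ with $\vec w_\alpha\circ\vec\jmath\in U$. Let $W$ be the downward closure of these $\vec w_\alpha$, and take $e$ as in the assumption.

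Fix one of these $\alpha$ and give $w_\alpha(j)$ the color $e(j)$. Suppose that $(U,d)\in\Delta$ and $\vec w_\alpha\circ\vec\jmath\in U$. Then $\vec w\circ\vec\jmath\in U$ for all $\vec w\in W$, so $U$ realizes $e\circ\vec\jmath$. If $U$ does not realize $d$, it follows that $e\circ\vec\jmath\ne d$. If $(U,d)=(T,0)$, the same holds by the choice of $e$. So this coloring obeys $\Delta$, which is a contradiction.
\end{proof}

Now fix a maximal consistent family $\I$. Below, $N$ denotes a countable elementary substructure of a large enough $H(\lambda)$ containing all fixed objects, and $\delta=N\cap\omega_1$. A \emph{branch} is a cofinal branch of $R\res\delta$, and $b\res\gamma$ is the node of the branch $b$ on level $\gamma$. A tuple of branches $\vec b$ \emph{runs through} $U$ if $\vec b\res\gamma\in U$ for all $\gamma<\delta$. The predecessors of a node of $R_\delta$ form a branch, so a coloring of the branches induces a coloring of $R_\delta$.

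\begin{definition}[Good Colorings]
A coloring of the set of all branches is \emph{good for $N$} if for each $(U,e)\in\I\cap N$, no tuple of color $e$ runs through $U$.
\end{definition}

\begin{lemma}\label{good}\
\begin{enumerate}
\item[(a)] For $k<\omega$ let $\gamma_k<\delta$ and let $\sigma_k$ color $R_{\gamma_k}$. Suppose that each member of $\I\cap N$ is obeyed by all but finitely many $\sigma_k$. Then the limit $\sigma(b)=\lim_k\sigma_k(b\res\gamma_k)$ along a nonprincipal ultrafilter is good for $N$. Such $\sigma_k$ always exist.
\item[(b)] If $\sigma$ is good for $N$ and $(U,e)\in N$ is a constraint, then the following are equivalent:
\begin{enumerate}
\item[(i)] $(U,e)\notin\I$;
\item[(ii)] some tuple in $U_\delta$ has color $e$;
\item[(iii)] some tuple of branches of color $e$ runs through $U$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any finite tuple $\vec b$, we have $\sigma(\vec b)=\sigma_k(\vec b\res\gamma_k)$ for infinitely many $k$. This gives goodness. For existence, enumerate $\I\cap N$. By consistency and elementarity, its first $k$ members are obeyed by a coloring of some level below $\delta$.

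(b) Assume (i). By maximality, there is a finite $\Delta\subseteq\I$ such that no coloring of any level obeys $\Delta\cup\{(U,e)\}$. By elementarity we can take $\Delta\in N$. The induced coloring of $R_\delta$ obeys $\Delta$, so it does not obey $(U,e)$. This proves (ii). Clearly (ii) implies (iii), and (iii) implies (i) by goodness.
\end{proof}

\begin{definition}[Promises]
A subtree $U\subseteq R^{\otimes m}$ is \emph{positive} if $(U,\vec0)\notin\I$. A \emph{promise} is a non-empty subtree $U$ such that $U[\vec u]$ is positive for every $\vec u\in U$.
\end{definition}

By Lemma \ref{good}(b), positive subtrees are uncountable, and a subtree containing a positive subtree is positive. So promises are positive and pruned.

\begin{lemma}\label{promise}
Every positive subtree $U$ contains a promise.
\end{lemma}

\begin{proof}
Let $U^*$ be the subtree of those $\vec u\in U$ for which $U[\vec u]$ is positive. Suppose that $U\in N$, $\sigma$ is good for $N$, and $\vec b$ has color $\vec0$ and runs through $U$. For each $\gamma<\delta$, $\vec b$ runs through $U[\vec b\res\gamma]\in N$, which is therefore positive. So $\vec b$ runs through $U^*$. Since such a $\vec b$ exists, $U^*\ne\emptyset$. Given $\vec u\in U^*$, take $N$ containing $U$ and $\vec u$, and choose $\vec b$ of color $\vec 0$ running through $U[\vec u]$. Then $\vec b$ runs through $U^*[\vec u]$, so this subtree is positive.
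\end{proof}

\section{The Forcing Poset}

Fix a function $\nu:R\to\{2,3,\omega\}$. A set or sequence of nodes is \emph{thin} if every $x\in R$ has fewer than $\nu(x)$ immediate successors in its downward closure. For Sections 5 and 6 we assume:
\begin{enumerate}
\item[$(\dagger)$] Every positive subtree contains, on some level, an infinite sequence of pairwise disjoint tuples each coordinate of which is thin.
\end{enumerate}
We also assume that there is a promise $U^0\subseteq R$ of dimension one, and we fix it.

\begin{definition}\label{poset}
A condition in $\q=\q(R,\nu,\I,U^0)$ is a triple $p=(\alpha_p,W_p,\Gamma_p)$ such that:
\begin{enumerate}
\item $\alpha_p<\omega_1$ and $W_p$ is a thin subtree of $R\res(\alpha_p+1)$;
\item $\Gamma_p$ is a countable set of promises with $U^0\in\Gamma_p$;
\item each $U\in\Gamma_p$ contains infinitely many pairwise disjoint injective tuples with entries in the \emph{top level} $W_p\cap R_{\alpha_p}$.
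\end{enumerate}
Let $q\le p$ if $\alpha_p\le\alpha_q$, $W_q\cap(R\res(\alpha_p+1))=W_p$, and $\Gamma_p\subseteq\Gamma_q$.
\end{definition}

Conditions exist by $(\dagger)$ applied to $U^0$. Formally we tag each condition with the four parameters, so that any model containing $\q$ contains them.

\begin{lemma}[Extension]\label{extension}
Let $p\in\q$, $\beta>\alpha_p$, and $X\subseteq R_\beta$. Suppose that $X\res\alpha_p$ is a finite subset of $W_p$, and that each $x$ of height at least $\alpha_p$ has fewer than $\nu(x)$ immediate successors in the downward closure of $X$. Then there is $q\le p$ with $\alpha_q=\beta$, $X\subseteq W_q$, and $\Gamma_q=\Gamma_p$.
\end{lemma}

\begin{proof}
Using (3), recursively choose injective tuples $\vec u_{U,k}\in U$ from the top level of $p$, for $U\in\Gamma_p$ and $k<\omega$, all disjoint from each other and from $X\res\alpha_p$. Extend each $\vec u_{U,k}$ to a tuple in $U_\beta$. Let $W_q$ be the downward closure of $W_p$, $X$, and the entries of these extensions. Above a top node of $p$ outside $X\res\alpha_p$ we have added at most a chain, so $W_q$ is thin.
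\end{proof}

Say that $p$ \emph{carries} a finite set $Z$ of branches if $b\mapsto b\res\alpha_p$ maps $Z$ injectively into $W_p$. Similarly, $p$ carries a tuple $\vec u$ of height at least $\alpha_p$ if $\vec u\res\alpha_p$ is injective and has its entries in $W_p$.

Let $\q\in N$, let $\sigma$ be good for $N$, and let $H=\sigma^{-1}(0)$. A set $E\subseteq\q\cap N$ is \emph{$\sigma$-dense below $p$} if whenever $p'\le p$ is in $N$ and carries a finite $Z\subseteq H$, some $q\le p'$ in $E$ carries $Z$. In checking this we may assume $Z\ne\emptyset$. Indeed, if $x\in U^0$ is on the top level of $p'$, then Lemma \ref{good}(b) applied to $U^0[x]$ gives a branch in $H$ through $x$.

\begin{lemma}\label{dense}
If $D\in N$ is dense open in $\q$, then $D\cap N$ is $\sigma$-dense below every condition in $N$.
\end{lemma}

\begin{proof}
Suppose that $p\in N$ carries a non-empty finite $Z\subseteq H$, but no extension of $p$ in $D\cap N$ does. List $Z$ injectively as $\vec z$ and put $\vec x=\vec z\res\alpha_p$. Let $B$ be the set of tuples $\vec u$ comparable with $\vec x$ such that no $q\le p$ in $D$, with $\alpha_q$ at most the height of $\vec u$, carries $\vec u$. Then $B$ is a subtree and $B\in N$. If $\vec z\res\gamma\notin B$ for some $\gamma<\delta$, then by elementarity there is a witness $q$ in $N$, and $q$ carries $Z$. So $\vec z$ runs through $B$. By Lemmas \ref{good}(b) and \ref{promise}, $B$ contains a promise $U$.

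Take a sequence in $U$ as in $(\dagger)$, and let $X$ be the set of its entries. Its tuples are distinct and comparable with $\vec x$, so they lie strictly above $\vec x$. As $\vec x$ is injective, so are these tuples, and different coordinates lie in disjoint cones. Hence Lemma \ref{extension} applies to $X$, and we can add $U$ to the promises of the resulting condition. Extend further to some $q\in D$. By (3), $q$ carries a tuple in $U_{\alpha_q}\subseteq B$. This contradicts the definition of $B$.
\end{proof}

A pair $(U,X)$ is \emph{large} if $U\in N$ is a promise, $X$ is a set of tuples of branches, and every $\vec u\in U\res\delta$ is a restriction of a member of $X$ of color $\vec0$. Let $[U_\delta]$ be the set of tuples of branches determined by the members of $U_\delta$. Lemma \ref{good}(b), applied to each $U[\vec u]$, shows that $(U,[U_\delta])$ is large for every promise $U\in N$.

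\begin{thm}[Total Master Conditions]\label{master}
Let $p\in\q\cap N$ carry a finite $Z\subseteq H$. Let $\mathcal E$ be a countable family of sets which are $\sigma$-dense below $p$, and let $\mathcal X$ be a countable family of large pairs. Then there is a descending sequence $\langle p_n:n<\omega\rangle$ of conditions in $N$, with $p_0=p$, such that for $W=\bigcup_nW_{p_n}$ and $\Gamma=\bigcup_n\Gamma_{p_n}$:
\begin{enumerate}
\item[(a)] the sequence meets every dense open set in $N$ and every member of $\mathcal E$;
\item[(b)] every branch in $Z$ is contained in $W$;
\item[(c)] if $(U,X)\in\mathcal X$ and $U\in\Gamma$, then $X$ has infinitely many pairwise disjoint injective tuples of branches contained in $W$.
\end{enumerate}
Let $W^+$ consist of $W$ and all nodes of $R_\delta$ whose predecessors lie in $W$. If (c) holds for all pairs $(U,[U_\delta])$ with $U\in\Gamma$, which can be arranged by enlarging $\mathcal X$, then $(\delta,W^+,\Gamma)$ is a lower bound of the sequence.
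\end{thm}

\begin{proof}
We construct the $p_n$ together with finite sets $Z=Z_0\subseteq Z_1\subseteq\cdots\subseteq H$ such that $p_n$ carries $Z_n$. At a step devoted to a dense open set or a member of $\mathcal E$, we extend $p_n$ into that set and leave $Z_n$ unchanged, using Lemma \ref{dense} or $\sigma$-density. Each $(U,X)\in\mathcal X$ is considered at infinitely many steps. If $U\in\Gamma_{p_n}$ at such a step, choose an injective $\vec u\in U$ from the top level of $p_n$ which is disjoint from $Z_n\res\alpha_{p_n}$. Choose $\vec b\in X$ of color $\vec0$ passing through $\vec u$, add its entries to $Z_n$, and leave $p_n$ unchanged.

By Lemma \ref{extension} and (a), the $\alpha_{p_n}$ are cofinal in $\delta$. So every branch in $\bigcup_nZ_n$ is contained in $W$, which gives (b) and (c). Finally, $W^+$ is thin because the $W_{p_n}$ end-extend one another and $\delta$ is a limit ordinal. Condition (3) for $U\in\Gamma$ follows from (c) for $(U,[U_\delta])$.
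\end{proof}

\begin{corollary}\label{generic}
The poset $\q$ is totally proper, and it adds a thin subtree of $R$ which meets $U^0$ on every level.
\end{corollary}

\section{Iterating the Forcing Poset}

We need the iteration to preserve $\omega_2$ and to add no reals. For the first we use the $\omega_2$-p.i.c.\ of Shelah. Under \textsf{CH}, a countable support iteration of length at most $\omega_2$ of posets with this property is $\omega_2$-c.c.\ (\cite[Chapter VIII, Section 2]{Sh}; see also \cite[Section 10]{K}).

\begin{proposition}\label{pic}
The poset $\q$ has the $\omega_2$-p.i.c.
\end{proposition}

\begin{proof}
Let $h:N\to N'$ be an isomorphism between countable elementary substructures containing $\q$ which is the identity on $N\cap N'$, and let $p\in\q\cap N$. It suffices to find $q\le p,h(p)$ which is generic for both models and forces that $u\in\dot G$ iff $h(u)\in\dot G$, for all $u\in\q\cap N$.

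The map $h$ fixes $\I$ and each node of $R\res\delta$, so $h(U)\res\delta=U\res\delta$ for every subtree $U\in N$. Hence a coloring $\sigma$ which is good for $N$ is also good for $N'$, and $(U,[h(U)_\delta])$ is large for every promise $U\in N$. Apply Theorem \ref{master} with these pairs and the pairs $(U,[U_\delta])$. Then $q=(\delta,W^+,\Gamma\cup h[\Gamma])$ is a condition below every $p_n$ and every $h(p_n)=(\alpha_{p_n},W_{p_n},h[\Gamma_{p_n}])$. So it is a total master condition for both models. Given $u\in\q\cap N$, some $p_n$ extends $u$ or is incompatible with it, and $h(p_n)$ is related to $h(u)$ in the same way.
\end{proof}

To avoid adding reals we use a theorem of Eisworth and Nyikos. We give its two hypotheses in the strong forms which we will verify. They imply the properties called weak $(<\!\omega_1)$-properness and $2$-completeness in \cite{EN}.

A \emph{tower} is a continuous increasing sequence $\langle N_\beta:\beta\le\rho\rangle$ of countable elementary substructures of $H(\lambda)$, where $\rho<\omega_1$, with $\langle N_\xi:\xi\le\beta\rangle\in N_{\beta+1}$ for all $\beta<\rho$. A condition is \emph{weakly generic} for the tower if the set of $\beta\le\rho$ such that it is a total master condition for $N_\beta$ has order type $\rho+1$.

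\begin{definition}\label{conditions}
A poset is \emph{weakly $(<\!\omega_1)$-proper} if for every tower with the poset in $N_0$, each condition in $N_0$ has a weakly generic extension.

For a totally proper poset $\p$, a name $\dot\q$ is \emph{complete for $\p$} if the following holds. Suppose that $M\in M'$ are countable elementary substructures with $\p,\dot\q\in M$, that $g\in M'$ is an $M$-generic filter on $\p\cap M$ with a lower bound, and that $\dot p\in M$ names a condition in $\dot\q$. Then there is a sequence $\langle\dot p_n:n<\omega\rangle$ of names from $M$, with $\dot p_0=\dot p$, such that every $(M',\p)$-generic lower bound of $g$ forces that the sequence is descending, meets all dense open subsets of $\dot\q$ in $M[\dot G]$, and has a lower bound.
\end{definition}

\begin{thm}[\cite{EN}]\label{nnr}
Let $\langle\p_\xi,\dot\q_\xi\rangle$ be a countable support iteration. Suppose that each $\dot\q_\xi$ is forced to be totally proper and weakly $(<\!\omega_1)$-proper, and is complete for $\p_\xi$ whenever $\p_\xi$ is totally proper. Then the iteration is totally proper.
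\end{thm}

\begin{proposition}\label{weak}
The poset $\q$ is weakly $(<\!\omega_1)$-proper.
\end{proposition}

\begin{proof}
Call $\rho$ \emph{simple} if $\rho=0$ or $\rho=\omega^\eta$ for some $\eta\ge1$. We prove the following by induction on simple $\rho$.

\underline{Claim:} For every tower $\langle N_\beta:\beta\le\rho\rangle$ with $\q\in N_0$, there is a coloring $\sigma$ good for $N_\rho$ with the following property. If $p\in N_0$ carries a finite $Z\subseteq\sigma^{-1}(0)$, then there is a weakly generic $q\le p$ with $\alpha_q=N_\rho\cap\omega_1$ whose top level contains every node of that height lying over a branch in $Z$.

For $\rho=0$ this is Theorem \ref{master}. For $\rho>0$, partition $\rho$ into consecutive intervals $I_n$ of order type $\rho_n+1$, for $n<\omega$, where the $\rho_n<\rho$ are simple and nondecreasing. The union of any infinitely many $I_n$ has order type $\rho$. Let $\sigma_n$ be given by the inductive hypothesis for the tower indexed by $I_n$, and let $\gamma_n=N_{\max I_n}\cap\omega_1$. By Lemma \ref{good}(a), an ultrafilter limit $\sigma(b)=\lim_n\sigma_n(b\res\gamma_n)$ is good for $N_\rho$.

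Let $E_k$ be the set of conditions in $N_\rho$ which are weakly generic for the tower indexed by $I_n$ for some $n\ge k$. We check that $E_k$ is $\sigma$-dense. Let $p'\in N_\rho$ carry a finite $Z'\subseteq\sigma^{-1}(0)$. For infinitely many $n$, all nodes of $Z'\res\gamma_n$ have $\sigma_n$-color $0$. Choose such an $n\ge k$ with $p'\in N_{\min I_n}$. The inductive hypothesis gives $q\le p'$ with $\alpha_q=\gamma_n$ which is weakly generic for that tower and carries the nodes of $Z'\res\gamma_n$. By elementarity we can take $q\in N_{\max I_n+1}$. So $q\in E_k$ and $q$ carries $Z'$. Now Theorem \ref{master} for $N_\rho$, with $\mathcal E=\{E_k:k<\omega\}$, proves the claim.

For arbitrary $\rho$, use the Cantor normal form to partition $\rho+1$ into finitely many consecutive intervals, each of order type $\tau+1$ with $\tau$ simple. Apply the claim to them in turn with $Z=\emptyset$, choosing each resulting condition inside the first model of the next interval.
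\end{proof}

\begin{proposition}\label{complete}
If $\p$ is totally proper and forces that $\dot\q$ is as in Definition \ref{poset}, then $\dot\q$ is complete for $\p$.
\end{proposition}

\begin{proof}
Let $M,M',g,\dot p$ be as in Definition \ref{conditions}, and let $\delta=M\cap\omega_1$. Suppose that $G$ is generic and contains a lower bound of $g$, and let $N=M[G]$. The transitive collapse $\bar N$ of $N$ is computed from $M$ and $g$, so it lies in $V$ and does not depend on $G$. The collapsing map fixes each node of $R\res\delta$ and sends each subtree $U\in N$ to $U\res\delta$. Also, $\p$ adds no branches to the countable tree $R\res\delta$. Hence goodness, largeness, and conclusions (a) and (c) of Theorem \ref{master} can be read as statements in $V$ about $\bar N$.

In one such extension, choose a good $\sigma$ by Lemma \ref{good}(a), using an ultrafilter from $V$. Apply Theorem \ref{master} to $\dot p^G$, with $Z$ and $\mathcal E$ empty and with all large pairs $(U,X)$ such that $X\in M'$. Since $\p$ adds no countable sequences of ground model objects, $\sigma$ lies in $V$, and so does a sequence of names $\dot p_n\in M$ for the resulting conditions.

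Now let $G$ be any generic filter containing an $(M',\p)$-generic lower bound of $g$. By the first paragraph, $\sigma$ is good for $M[G]$, and $\langle\dot p_n^G\rangle$ is descending, satisfies (a), and satisfies (c) for all large pairs with $X\in M'$. If $U\in M[G]$ is a promise, then $(U,[U_\delta])$ is large. The set $[U_\delta]$ is a hereditarily countable member of $M'[G]$, so it belongs to $M'[G]\cap V=M'$. Thus (c) holds for these pairs, and the sequence has a lower bound.
\end{proof}

\section{Preserving a Lindel\"of Tree}

\begin{thm}\label{dichotomy}
Let $T$ be a coherent Lindel\"of tree, and let $A_0,\dots,A_{n-1}$ be Lindel\"of trees whose product is not Lindel\"of. Then some poset as in Definition \ref{poset} forces that one of the $A_i$ is not Lindel\"of and that $T$ is Lindel\"of.
\end{thm}

\begin{proof}
Let $R$ be the disjoint union of $T,A_0,\dots,A_{n-1}$, and let $\nu$ be constantly $\omega$. The sequences of type $0$ are the thin ones, and those of type $1$ are the fans. Both types pass to subsequences, and every sequence has a subsequence of one of the two types.

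We verify the assumption of Lemma \ref{consistent}. Let $W\subseteq R^{\otimes m}$ be an uncountable subtree, and let $J$ be the set of coordinates on which it projects into $T$. Shrink $W$ to a pruned subtree. By Lemma \ref{coherent}, there are $\vec v_k\in W$ forming a fan in each coordinate in $J$. By Lemma \ref{facts}(d), we can recursively choose pairwise disjoint $\vec u_k\ge\vec v_k$ on a single level of $W$. The coordinates in $J$ remain fans, and on a subsequence each other coordinate has a type. So Lemma \ref{consistent} gives a family $\I$, and $(\dagger)$ holds.

Suppose that $(A_i,0)\in\I$ for all $i<n$. Let $U$ be an uncountable subtree of $A_0\otimes\cdots\otimes A_{n-1}$, and take a coloring good for some $N$ containing $U$. Every tuple in $U_\delta$ has color $\vec1$, so $(U,\vec1)\notin\I$, and $U$ contains a full fan. By Lemma \ref{fans}(b) the product is Lindel\"of, contrary to assumption. Hence some $A_i$ is positive. Fix a promise $U^0\subseteq A_i$, and let $\q=\q(R,\nu,\I,U^0)$. By Corollary \ref{generic}, $\q$ forces that $A_i$ is not Lindel\"of.

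To see that $T$ remains Lindel\"of, suppose that $p$ forces that $\dot Y$ is a finitely splitting subtree of $T$. Take $N$ containing $\q$, $p$, and $\dot Y$, and a good coloring $\sigma$. We show that for each $c\in T_\delta$, the set
\[
E_c=\{q\in\q\cap N:q\Vdash c\notin\dot Y\}
\]
is $\sigma$-dense below $p$. Theorem \ref{master} then gives an extension of $p$ forcing that $\dot Y\cap T_\delta=\emptyset$, and so that $\dot Y$ is countable.

Suppose that $p'\le p$ in $N$ carries a non-empty finite $Z\subseteq\sigma^{-1}(0)$, but no extension of $p'$ in $E_c$ does. List $Z$ injectively as $\vec z$, of length $m$, and put $\vec x=\vec z\res\alpha_{p'}$. Let $B$ be the set of $(t,\vec u)\in T\otimes R^{\otimes m}$ such that $\vec u$ is comparable with $\vec x$, and no $q\le p'$ with $\alpha_q$ at most the height of $t$ both carries $\vec u$ and forces $t\notin\dot Y$. Then $B$ is a subtree and $B\in N$. Identify $c$ with its branch. By elementarity, as in Lemma \ref{dense}, $(c,\vec z)$ runs through $B$.

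Let $\pi$ be the projection to the last $m$ coordinates, and let $B'\in N$ be the subtree of those $w\in B$ for which $\pi(B[w])$ is positive. If $w$ is a restriction of $(c,\vec z)$ to a level below $\delta$, then $\vec z$ runs through $\pi(B[w])\in N$, so $w\in B'$. Thus $(c,\vec z)$ runs through $B'$. Since $(T,0)\in\I$, its color is $(1,0,\dots,0)$. By Lemma \ref{good}(b) and the choice of $\I$, $B'$ realizes this pattern. So there are pairwise disjoint $(t_k,\vec u_k)\in B'$, on some level $\beta>\alpha_{p'}$, such that $\langle t_k\rangle$ is a fan with some center $y$ and each coordinate of $\langle\vec u_k\rangle$ is thin.

For each $k$, choose a promise $U^k\subseteq\pi(B[(t_k,\vec u_k)])$ and a sequence in $U^k$ as in $(\dagger)$. Its tuples lie above $\vec u_k$ and are injective. Extend them within $U^k$ to a level $\gamma$ which is the same for all $k$, and let $X$ be the set of all entries so obtained. Then $X$ is thin. Indeed, a node of height less than $\beta$ has finitely many immediate successors below $X$ because the coordinates of $\langle\vec u_k\rangle$ are thin. A node of height at least $\beta$ lies over an entry of at most one $\vec u_k$, and there we use the choice of the $k$th sequence. By Lemma \ref{extension}, some extension of $p'$ contains $X$ in its top level, and we can add all of the $U^k$ to its promises.

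Extend this condition to $q$ deciding the finite set $\dot Y\cap\Imm(y)$. Then $q\Vdash t_k\notin\dot Y$ for some $k$. Since $U^k\in\Gamma_q$, $q$ carries some $\vec u\in U^k$ of height $\alpha_q$. There is $t\ge t_k$ with $(t,\vec u)\in B$. But $q\Vdash t\notin\dot Y$, contradicting the definition of $B$.
\end{proof}

\section{Consistency Results}

Both models are countable support iterations of length $\omega_2$ over $L$, in which each iterand is trivial or as in Definition \ref{poset}. By Section 6, such an iteration is totally proper and $\omega_2$-c.c. So it preserves cardinals and \textsf{CH}, and every subset of $\omega_1$ in the final model appears at an intermediate stage. The iterands have size at most $2^{\omega_1}$, so counting names gives $2^{\omega_1}=\omega_2$ at every stage. We can therefore use bookkeeping to consider each object coded by a subset of $\omega_1$ at cofinally many stages.

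We also need the case $n=\omega$ of Krueger's preservation theorem.

\begin{thm}[{\cite[Theorem 3.1]{K}}]\label{preserve}
Let $T$ be a Lindel\"of tree. A countable support iteration of proper posets, each of which is forced to keep $T$ Lindel\"of, keeps $T$ Lindel\"of.
\end{thm}

\begin{thm}\label{productive}
It is consistent that \textsf{CH} holds, there is a normal infinitely splitting Lindel\"of tree, and every finite product of Lindel\"of trees is Lindel\"of.
\end{thm}

\begin{proof}
In $L$ fix a normal infinitely splitting coherent Suslin tree $T$, which exists by $\Diamond$ (see \cite{La}). It is Lindel\"of by Lemma \ref{facts}(c). When the bookkeeping presents finitely many trees which, at that stage, are Lindel\"of and have a non-Lindel\"of product, force with a poset given by Theorem \ref{dichotomy}. Otherwise use the trivial poset. By Theorem \ref{preserve} and induction, $T$ is Lindel\"of at every stage and in the final model.

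Suppose that in the final model $A_0,\dots,A_{n-1}$ are Lindel\"of trees whose product is not Lindel\"of. By Lemma \ref{fans}(b), some uncountable subtree $U$ of $A_0\otimes\cdots\otimes A_{n-1}$ contains no full fan. Consider a stage at which these trees are presented and $U$ has already appeared. At that stage $U$ contains no full fan, and no $A_i$ has an uncountable finitely splitting subtree. So we added such a subtree to some $A_i$. It persists to the final model, which is a contradiction.
\end{proof}

We now give the second application of the forcing. A \emph{splitting node} of a subtree is a node with at least two immediate successors in that subtree.

\begin{thm}\label{cat}
It is consistent that \textsf{CH} holds and for every Aronszajn tree $R$ and every $K\subseteq R$, there is an uncountable $(\le\!2)$-splitting subtree of $R$ whose splitting nodes all lie in $K$ or all lie outside $K$. This statement implies \textsf{CAT}.
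\end{thm}

\begin{proof}
Given $R$ and $K$, say that a sequence has type $0$ if its downward closure is $(\le\!2)$-splitting with all splitting nodes in $K$. Define type $1$ in the same way using $R\setminus K$.

We show that every pruned subtree $W\subseteq R^{\otimes m}$ realizes some pattern. Starting from any $\vec v_0\in W$, use Lemma \ref{facts}(d) to choose disjoint $\vec v_{k+1},\vec w_k\in W$ on a common level above $\vec v_k$. Extend the $\vec w_k$ to tuples $\vec u_k$ on a single level of $W$. These are pairwise disjoint. Let $x_k(j)$ be the largest node below both $w_k(j)$ and $v_{k+1}(j)$, if there is one. The downward closure of the $j$th coordinate of any subsequence of $\langle\vec u_k\rangle$ is $(\le\!2)$-splitting, and its splitting nodes are among the $x_k(j)$ for $k$ in that subsequence. Pass to a subsequence on which the set of $j$ such that $x_k(j)$ exists and lies in $K$ is constant. Then every coordinate has a type.

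Let $\I$ be given by Lemma \ref{consistent} with $T=\emptyset$. By consistency, $(R,0)$ and $(R,1)$ are not both in $\I$. Exchanging the two colors and replacing $K$ by its complement if necessary, assume that $R$ is positive. Let $\nu$ be $3$ on $K$ and $2$ elsewhere, so that thin means type $0$ and $(\dagger)$ holds. For any promise $U^0\subseteq R$, the poset $\q(R,\nu,\I,U^0)$ adds the desired subtree by Corollary \ref{generic}. Iterate these posets for all pairs $(R,K)$. A tree which is Aronszajn in the final model is Aronszajn at every stage at which it exists, so it is treated.

The statement implies that there are no Lindel\"of trees, and hence no Suslin trees by Lemma \ref{facts}(b,c). So the subtree provided for $(R,K)$ contains an uncountable antichain. If $R$ is rooted and Hausdorff, the pairwise meets of this antichain are splitting nodes of the subtree. This gives \textsf{CAT}.
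\end{proof}

Theorem \ref{productive} concerns finite products. We have not settled the corresponding problem for countable products.

\begin{question}
Is it consistent that there is a Lindel\"of tree and every countable product of Lindel\"of trees is Lindel\"of?
\end{question}

\end{document}
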